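\documentclass[12pt]{article}
\usepackage{amsmath}

\title{The sum over emitted hadrons and the difference of FSI phases
in $B\to\pi\pi$ and $B\to\rho\rho$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The unitarity sum for final state interaction (FSI) phases is performed
over all hadronic states emitted by the weak current, to first order in
rescattering. It splits into a hard term, which involves only
virtualities of order $M_B^2$, and a soft term, which is fixed by
on-shell quantities and needs no cutoff. When the spectator quark enters
a $\rho$-meson, the soft term in $B\to\pi\pi$ is an integral of the
spacelike pion form factor and gives $\delta_0-\delta_2=(6.9\pm1.0)^\circ$.
When it enters a pion, the soft term is absent. In $B\to\rho\rho$ it is
absent in both cases. The hard term and heavier spectator jets are not
calculated, and the full observed $\pi\pi$ phase remains unexplained.
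\end{abstract}

\section{Introduction}

Strong phases shape the branching ratios of charmless $B$ decays and set
the size of their direct CP asymmetries. They are also the point on which
the hadronic and the quark descriptions of these decays disagree most.
Table 1 \cite{pdg} shows the best known example. The ratio of the charged
to the neutral mode of $B_d$ is about 3.5 for pions and about 29 for
$\rho$-mesons, and the data favor a large phase in the first case only.

\begin{center}
{\bf Table 1}

\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
Mode & Br$(10^{-6})$ & Mode & Br$(10^{-6})$ & $f_L$\\ \hline
$\pi^+\pi^-$ & $5.37\pm0.20$ & $\rho^+\rho^-$ & $27.7\pm1.9$ & 0.99\\
$\pi^0\pi^0$ & $1.55\pm0.17$ & $\rho^0\rho^0$ & $0.96\pm0.15$ & 0.71\\
$\pi^+\pi^0$ & $5.31\pm0.26$ & $\rho^+\rho^0$ & $24.0\pm1.9$ & 0.95\\
\hline
\end{tabular}

\medskip
CP-averaged branching ratios and longitudinal fractions.
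\end{center}

Kaidalov and Vysotsky \cite{kv} explained the difference by the chains
$B\to XY\to\pi\pi,\rho\rho$. We will call $X$, which contains the
spectator quark, the spectator jet, and $Y$ the emitted jet. They assumed
that the lightest states dominate both jets. For the difference of the
$I=0$ and $I=2$ phases in $B\to\pi\pi$ they found $20^\circ$ from the
$\rho\rho$ intermediate state, $5^\circ$ from $\pi\pi$ and $6^\circ$ from
$\pi a_1$, with 50\% accuracy in the sum. The first number depends on a
cutoff in the momentum transfer, and the sign of the last was assumed.
The chain $B\to\pi\pi\to\rho\rho$ gave only $4^\circ$, because
${\rm Br}(B\to\pi\pi)$ is small.

Other hadronic calculations also select a few intermediate states
\cite{dgps,ccs,suzuki}. This remains true of the recent ones, which
compute full triangle loops with model cutoffs \cite{loops} or unitarize a
finite set of channels \cite{hu}. On the other hand, QCD factorization
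implies that the complete sum cancels systematically as $M_B\to\infty$
\cite{bbns}. That conclusion rests on quark--hadron duality, and
following the cancellation among hadrons was regarded in \cite{bbns} as
intractable. It does not say which hadronic contributions survive at the
physical $B$ mass.

In the present paper the sum over the emitted jet is done exactly, for
finite $M_B$ and for a fixed spectator jet. We find which soft
contributions survive it and calculate them without adjustable
parameters. To our knowledge the resulting sum rule (\ref{main}), its
selection rule and the phase (\ref{kappa}) are new. Several ingredients
are borrowed. Contours in the jet masses were deformed already in
\cite{kv}, in order to isolate light states, and dispersion relations in
an external mass were applied to FSI in \cite{caprini}. Our contour is
the one used for hadronic $\tau$ decays \cite{bnp}. That color
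transparency takes the form of sum rules between elastic and inelastic
amplitudes was shown for nucleons in \cite{fgms}. That an unstable
particle brings an exchange singularity close to the physical region goes
back to Peierls \cite{peierls}.

In Section 2 we recall the size of the measured phases. The sum rule is
derived in Section 3 and applied to both decays in Section 4. We will see
that the soft phases differ for a kinematic reason: $\rho$ can decay into
$\pi$, while $\pi$ cannot decay into $\rho$. The consequence for the direct
CP asymmetry is given in Section 5.

\section{Phenomenology; the measured phase differences}

This section is the standard isospin analysis \cite{gl,charles} and serves
only for comparison. Without electroweak penguins,
\begin{equation}
A_{+-}=Te^{-i\alpha}+P,\quad
\sqrt2A_{00}=Ce^{-i\alpha}-P,\quad
\sqrt2A_{+0}=(T+C)e^{-i\alpha},
\label{amp}
\end{equation}
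and $\alpha\to-\alpha$ for the conjugate decays. The tree amplitudes with
$I=0$ and $I=2$ are proportional to $2T-C$ and $T+C$, and their phases are
$\delta_0$ and $\delta_2$. Let us normalize $T+C=1$ and put
$\alpha=90^\circ$. Denote by $b_{ij}$ the CP-averaged rates divided by that
of the $+0$ mode, with $\tau_+/\tau_0=1.076$. Then
\[
b_{+-}=2(|T|^2+|P|^2),\quad b_{00}=|C|^2+|P|^2,\quad
\sqrt{1-C_{+-}^2-S_{+-}^2}=\frac{|T|^2-|P|^2}{|T|^2+|P|^2},
\]
where we chose $|T|>|P|$. Table 1 and the asymmetries
$S_{+-}=-0.666\pm0.029$, $C_{+-}=-0.311\pm0.030$ \cite{hflav} give
${\rm Re}\,T=0.615$ and $|T|^2=0.456$ for pions. For longitudinal
$\rho$-mesons we use $2T-C=2-3C$, which implies
$|\sin(\delta_0-\delta_2)|\le\frac32\sqrt{b_{00}}$. We obtain
\begin{equation}
|\delta_0^\pi-\delta_2^\pi|=45^\circ\pm7^\circ,\qquad
|\delta_0^\rho-\delta_2^\rho|<16^\circ ,
\label{data}
\end{equation}
where the bound is evaluated at the central values.

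\section{Summation over the states of the emitted jet}

Let $M=M_B$. The final state $f$ consists of two pions or two longitudinal
$\rho$-mesons, with mass $m$ and momenta $p_1,p_2$. The spectator jet is a
narrow meson $X$ with momentum $p_X$ and mass $m_\pi\le m_X\le M/3$. This
range contains the jets with masses up to 1.5 GeV considered in \cite{kv}.
We put
\[
q=p_B-p_X,\qquad t=(p_X-p_1)^2,\qquad u=(p_X-p_2)^2,
\]
\[
\beta=\sqrt{1-4m^2/M^2},\qquad s_+=(M-m_X)^2 .
\]
We make three assumptions.

\begin{itemize}
\item[(i)] The weak vertex factorizes:
${\cal M}^{(0)}(B\to XY)=\langle X|J_\mu|B\rangle\langle Y|j^\mu|0\rangle$.

\item[(ii)] Rescattering is taken once, as in \cite{kv}. Thus
${\cal M}={\cal M}^{(0)}+i\sum_X\Delta_X(s_+)$, where
\begin{equation}
\Delta_X(S)=\frac12\sum_{m_Y^2<S}\int d\Phi_2\,
{\cal M}^{(0)}(B\to XY)\,{\cal T}(XY\to f).
\label{sum}
\end{equation}
Here $d\Phi_2$ is the phase space, ${\cal T}$ is the scattering amplitude
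and polarizations are summed. For $S=s_+$ every open state $Y$ is
included.

\item[(iii)] At fixed $(p_1+p_2)^2=M^2$ the amplitude
$\langle f|j^\mu|X\rangle$ is singular only where $q^2$, $t$ or $u$ equals
the squared mass of a hadronic state. The exchanged states are mesons $R$,
which give simple poles, and no term has a pole in $t$ and in $u$ at once.
\end{itemize}

These assumptions hold for the two-meson intermediate states at the first
order in $1/N_c$, where the strong amplitudes are tree amplitudes
\cite{largen}. The pion and Regge exchanges of \cite{kv} are compatible
with (iii). Weak annihilation is a separate contribution and is not
considered.

Consider the scalar function
\begin{equation}
K(q^2,t)=\sum_{\rm pol}\langle X|J_\mu|B\rangle\langle f|j^\mu|X\rangle
\end{equation}
and its integral over the scattering angle,
\begin{equation}
H(q^2)=\frac12\int d\Phi_2\,K
=\frac{1}{16\pi\beta M^2}\int_{t_-(q^2)}^{t_+(q^2)}dt\,K(q^2,t).
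\label{H}
\end{equation}
A state $Y$ contributes
${\cal M}^{(0)}(B\to XY)\,{\cal T}(XY\to f)/(m_Y^2-q^2)$ to $K$.
Therefore (\ref{sum}) is the contribution of the $Y$ singularities to
\[
\frac{1}{2\pi i}\int^S dq^2\,[H(q^2+i0)-H(q^2-i0)] .
\]
This is true also for a continuum of states $Y$. To use the Cauchy theorem
we need all other singularities of $H$ in the disc $|q^2|<s_+$. The
$B\to X$ form factors have none, since theirs begin at $q^2=M^2$. It
remains to find when the integration segment in (\ref{H}) meets an exchange
pole.

Let us introduce $y=|y|e^{i\varphi}$, $|y|\ge1$, by
\begin{equation}
q^2=M^2+m_X^2-Mm_Xw,\qquad w=y+1/y .
\end{equation}
The disc becomes $|w-w_0|<w_0-2$, with $w_0=r+1/r$ and $r=M/m_X\ge3$.
In it ${\rm Re}\,w>2$, so $y$ is analytic in $q^2$ and $\cos\varphi>0$. In
the $B$ rest frame $X$ has energy $m_Xw/2$ and momentum $m_X(y-1/y)/2$.
With $b=\beta\cos\theta$ we get
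\begin{equation}
t=m_X^2+m^2-\frac{Mm_X}{2}\left[(1-b)y+\frac{1+b}{y}\right].
\label{t}
\end{equation}
The limits $t_\pm$ correspond to $b=\pm\beta$. The variable $u$ is obtained
by $b\to-b$, so it is enough to study $t$.

A pole can be met only when $t$ is real. According to (\ref{t}) this
happens in two cases.

(a) $y$ is real. The inequality between the arithmetic and geometric means
gives
\begin{equation}
t\le m_X^2+m^2-Mm_X\sqrt{1-b^2}\le(m_X-m)^2 .
\label{a}
\end{equation}

(b) $(1-b)|y|^2=1+b$. Then
$\sigma\equiv|y|+1/|y|=2/\sqrt{1-b^2}\le M/m$. We also have
${\rm Re}\,w=\sigma\cos\varphi$ and $|w|^2=\sigma^2-4\sin^2\varphi$, and
(\ref{t}) becomes
\begin{equation}
t=m_X^2+m^2-2Mm_X\,\frac{{\rm Re}\,w}{\sigma^2}.
\label{b}
\end{equation}
The inequality $|w|^2+4<2r\,{\rm Re}\,w$ defines a disc centered on the
real axis. It holds at $w=2$. At $w=2w_0-2\ge14/3$ it reduces to
$1/r+2/w<1$ and holds as well. These two points are the ends of the real
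diameter of our disc, so the inequality holds throughout it. Hence
$\sigma^2\le|w|^2+4<2r\,{\rm Re}\,w$, and in case (b)
\begin{equation}
t<m^2 .
\label{b2}
\end{equation}

Suppose that no pole is met in case (b) for $|q^2|<S$. Near a pole write
$K={\cal R}_R(q^2)/(m_R^2-t)$ plus regular terms. The residue is a product
of on-shell amplitudes:
\begin{equation}
{\cal R}_R=\sum_{\rm pol}\langle X|J_\mu|B\rangle\,
{\cal T}(X\to M_1R)\,\langle M_2|j^\mu|R\rangle ,
\label{res}
\end{equation}
where $M_1,M_2$ are the final mesons. For real $q^2<s_+$ we have
$t_++t_-=m_X^2+q^2+2m^2-M^2<0$, so $t_-<0$. The pole therefore produces a
cut of $H$ on the set $L_R$ where $t_+\ge m_R^2$. This set is an interval,
because $t_+$ is concave in $\ln y$. On its upper edge
\[
{\rm Im}\int_{t_-}^{t_+}\frac{dt}{m_R^2-t}=\pi\eta_R,\qquad
\eta_R={\rm sign}\,\frac{\partial t}{\partial q^2}
={\rm sign}\,[(1-b)y^2-(1+b)],
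\]
where $b$ is the point at which $t=m_R^2$. The last bracket vanishes only in
case (b), so $\eta_R$ is constant along the cut. At the branch point
$b=\beta$. Hence $\eta_R=-1$ if the cut runs to the left from its branch
point, and $\eta_R=+1$ if it runs to the right. The Cauchy theorem now
gives
\begin{equation}
\Delta_X(S)=
-\frac{1}{16\pi\beta M^2}\sum_R\eta_R
\int\limits_{L_R,\ |q^2|<S}\!\!dq^2\,{\cal R}_R(q^2)
-\frac{1}{2\pi i}\oint\limits_{|q^2|=S}\!dq^2\,H(q^2).
\label{main}
\end{equation}
The sum includes both $t$- and $u$-channel poles. If a pole $m_Y^2$ lies on
$L_R$, the integral over $L_R$ and the angular integral in (\ref{sum}) are
principal values.

We call the first term of (\ref{main}) soft and the second hard. The hard
term involves the current only at the virtuality $S\sim M^2$. Any change of
the exchange amplitude which preserves the pole residues, such as a vertex
cutoff, reggeization or a contact term, changes the hard term alone.

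Let us apply this to $f=\pi\pi$. No hadronic state is lighter than the
pion, so (\ref{b2}) excludes case (b), and we can take $S=s_+$. From
(\ref{t}),
\[
t_+t_-=(m_X^2-m^2)(q^2-m^2)+m^2(m_X^2-q^2)^2/M^2 ,
\]
so $t_+\le0$ for $m_\pi^2\le q^2\le s_+$. Thus all the cuts lie to the left
of the $Y$ singularities, and $\eta_R=-1$. By (\ref{a}) they exist only for
$m_R\le m_X-m_\pi$. We arrive at the selection rule:

\medskip
\noindent{\em After the summation over the emitted jet, the exchange of $R$
gives a soft term in $B\to\pi\pi$ only if the decay $X\to\pi R$ is
kinematically allowed.}
\medskip

For the hard term we have only an estimate. At large spacelike $q^2$, with
$t$ and $q^2/M^2$ fixed, the amplitude of meson production by a
longitudinal current scales as $\alpha_sf_\pi/\sqrt{-q^2}$, up to
logarithms \cite{cfs}. If this behavior extends around the circle and is
integrable in $t$, the hard term for a fixed $X$ is of relative order
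$\alpha_s\Lambda_{QCD}^2/M^2$, again up to logarithms. The sum rule and the
soft phases below do not rely on this estimate.

\section{Calculation of the soft FSI phases of $B\to\pi\pi$ and
$B\to\rho\rho$ amplitudes}

Let us begin with $B\to\pi\pi$ and $X=\pi$. The pion is stable, so there is
no soft term, whatever is exchanged. The elastic term due to a trajectory
with intercept $\alpha(0)$ is by itself of relative order
$M^{2\alpha(0)-2}$. Together with $Y=a_1$ and the heavier states it adds up
to the circle integral. If that integral scales as estimated, the inelastic
states cancel the leading power of the elastic pomeron, $\rho$ and $f$
exchanges. In \cite{kv} the $\pi a_1$ state was instead added with the same
sign as the elastic one.

The $\pi a_1$ state also occurs with $X=a_1$ and $\rho$ exchange. For
$m_{a_1}=1.23$ GeV the equation $t_+=m_\rho^2$ gives
$q^2\approx-18$ GeV$^2$, while $s_+=16.4$ GeV$^2$. The cut is outside the
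disc, so this exchange has no soft term either.

Now let $X=\rho$. The only allowed decay is $\rho\to\pi\pi$, so $R=\pi$.
Put $q^2=-Q^2$ and $\lambda=(M^2-m_\rho^2+Q^2)^2+4m_\rho^2Q^2$. Then
\begin{equation}
(m_\pi^2-t_+)(m_\pi^2-t_-)=m_\pi^2\lambda/M^2-m_\rho^2Q^2 .
\label{cut}
\end{equation}
This is negative on the cut $Q_0^2<Q^2<s_+=20.3$ GeV$^2$, where
\begin{equation}
Q_0=\frac{Mm_\rho}{2m_\pi}(\beta-\beta_\pi),\qquad
\beta_\pi=\sqrt{1-4m_\pi^2/m_\rho^2},\qquad
Q_0^2=0.91\ {\rm GeV}^2 .
\end{equation}
We use $M=5.28$ GeV, $m_\rho=0.775$ GeV and $m_\pi=0.138$ GeV. The cut
reaches hadronic virtualities because $Q_0\approx Mm_\pi/m_\rho$.

Let us calculate the residue (\ref{res}). The isoscalar current has no
matrix element between pions, so we need only
$j^b_\mu=\bar q\gamma_\mu(1-\gamma_5)\tau^bq/\sqrt2$. Its matrix elements
and the $\rho\pi\pi$ vertex are
\begin{gather}
\langle\pi^a(p)|j^b_\mu|0\rangle=if_\pi p_\mu\delta^{ab},\qquad
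\langle\rho^a|j^b_\mu|0\rangle=f_\rho m_\rho e^*_\mu\delta^{ab},\notag\\
\langle\pi^c(p_2)|j^b_\mu|\pi^n(k)\rangle
=-i\sqrt2\,\epsilon^{bcn}(p_2+k)_\mu F_\pi(q^2),\label{vert}\\
{\cal T}(\rho^a\to\pi^d(p_1)\pi^n(k))
=ig\,\epsilon^{adn}\,e\cdot(p_1-k).\notag
\end{gather}
These definitions give $F_\pi$ the pole term
$gf_\rho m_\rho/[\sqrt2(m_\rho^2-q^2)]$. Its coefficient is known to be
positive, so $g>0$. For the heavy current, omitting a common constant and
the isospin index,
\begin{gather}
q_\mu\langle\pi|J^\mu|B\rangle=if_+M^2,\notag\\
\langle\rho|J^\mu|B\rangle=(M+m_\rho)A_1e^{*\mu}
-\frac{A_2\,(e^*\!\cdot q)}{M+m_\rho}\,(p_B+p_X)^\mu+\dots
\label{ff}
\end{gather}
Here $f_+=f_+(0)$, and $m_\pi^2/M^2$ is neglected in the first line. The
dots stand for the term proportional to $q^\mu$ and the term with the
antisymmetric tensor. The former drops out because $q\cdot(p_2+k)=0$, and
the latter because only three momenta are independent. With these phases
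$f_+$, $A_1$ and $A_2$ are all positive in light-cone sum rules. The
factorized $\pi\pi$ and $\rho_L\rho_L$ amplitudes then have opposite signs,
as in \cite{kv,aleksan}.

The polarization sum replaces $e^*$ by $-(p_1-k)$. At the pole
$k^2=m_\pi^2$, $p_X=p_1+k$ and $q=p_2-k$, so
\begin{align*}
2(p_1-k)\cdot(p_2+k)&=M^2+m_\rho^2-Q^2-8m_\pi^2,\\
2(p_1-k)\cdot q&=M^2-m_\rho^2-Q^2,\\
(p_B+p_X)\cdot(p_2+k)&=M^2+m_\rho^2+Q^2 .
\end{align*}
The Lorentz contraction in (\ref{res}) is therefore $-N$, where
\begin{equation}
2N=(M+m_\rho)(M^2+m_\rho^2-Q^2-8m_\pi^2)A_1
-\frac{M^4-(m_\rho^2+Q^2)^2}{M+m_\rho}A_2 .
\end{equation}
It is convenient to replace $A_2$ by the longitudinal form factor $A_{12}$,
defined by
$16Mm_\rho^2(M+m_\rho)A_{12}=(M+m_\rho)^2(M^2-m_\rho^2+Q^2)A_1-\lambda A_2$.
We obtain
\begin{equation}
N=8Mm_\rho^2A_{12}\frac{M^4-(m_\rho^2+Q^2)^2}{\lambda}
+4(M+m_\rho)A_1\left(\frac{M^2m_\rho^2Q^2}{\lambda}-m_\pi^2\right).
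\label{N}
\end{equation}
The second term comes from the transverse polarizations. Both terms are
positive on the cut, the first because $s_++m_\rho^2<M^2$ and the second
because of (\ref{cut}).

Next we need the isospin factors. Let $h^{ab}$ be the coefficient of the
weak vertex with spectator meson $a$ and current $b$. It contains the CKM
and Wilson coefficients and is the same for $X=\pi$ and $X=\rho$. With
$W=h+h^{\rm T}$, the factorized amplitude of $B\to\pi^d\pi^c$ is
$-f_\pi f_+M^2W^{cd}$. The $t$-channel residue is
\[
-\sqrt2\,gNF_\pi\,h^{ab}\epsilon^{adn}\epsilon^{bcn}
=-\sqrt2\,gNF_\pi\,(\delta^{cd}\,{\rm tr}\,h-h^{cd}).
\]
Adding the $u$-channel pole replaces $h$ by $W$. The bracket then equals
$2W^{cd}$ for $I=0$ and $-W^{cd}$ for $I=2$. Substituting into
(\ref{main}) we get the soft phases:
\begin{equation}
\delta_0^\pi=2\kappa,\qquad\delta_2^\pi=-\kappa,\qquad
\kappa=\frac{\sqrt2\,g}{16\pi\beta f_\pi f_+M^4}
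\int_{Q_0^2}^{s_+}dQ^2\,N\,F_\pi(-Q^2).
\label{kappa}
\end{equation}
All the states of the emitted jet, $\rho$, $\rho'$, $4\pi$ and so on, are
contained in $F_\pi$. The integrand is positive, so the sign of the phase
is fixed.

To obtain a number, let us write $N=m_\rho M^2A_0(0)\,\omega(Q^2)$, where
$A_0(0)=8Mm_\rho A_{12}(0)/(M^2-m_\rho^2)$, and
\[
{\cal I}=\int_{Q_0^2}^{s_+}dQ^2\,\omega F_\pi .
\]
As in \cite{kv}, we take the ratio of factorized amplitudes from the data.
Up to corrections of order $m_\rho^2/M^2$, the $+0$ modes of Table 1 give
$f_\rho A_0(0)/(f_\pi f_+)=2.07\pm0.10$. With $f_\rho=0.21$ GeV and
$g=5.96$ from the $\rho$ width, $\kappa=0.0460\,{\cal I}/{\rm GeV}^2$.

For the shape $\omega$ we continue the fits of \cite{bsz} to negative
$q^2$:
\[
A_{12}=\frac{0.297+0.76\zeta+0.46\zeta^2}{1+Q^2/32.76},\qquad
A_1=\frac{0.262+0.39\zeta+0.16\zeta^2}{1+Q^2/32.76},
\]
\[
\zeta=\frac{\sqrt{36.66+Q^2}-4.949}{\sqrt{36.66+Q^2}+4.949}-0.1005,
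\]
with $Q^2$ in GeV$^2$. For the pion we take
$F_\pi=(1+Q^2/0.49)^{-1}$. This describes the measurements between 1 and
2.45 GeV$^2$ \cite{huber}, and lattice QCD finds a plateau of $Q^2F_\pi$
between about 5 and 10 GeV$^2$ \cite{ding}. The integrand is given in
Table 2.

\begin{center}
{\bf Table 2}

\medskip
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$Q^2$, GeV$^2$ & 0.91 & 1.97 & 4.29 & 9.33 & 20.3\\ \hline
$\omega$ & 0.942 & 0.871 & 0.734 & 0.502 & 0.191\\
$Q^2F_\pi$, GeV$^2$ & 0.318 & 0.392 & 0.440 & 0.466 & 0.478\\
\hline
\end{tabular}

\medskip
The integrand at points separated by 0.777 in $\ln Q^2$.
\end{center}

Simpson's rule gives ${\cal I}=0.87$ GeV$^2$, of which 0.35 GeV$^2$ comes
from $Q^2>4.29$ GeV$^2$. We assign a 10\% error to $F_\pi$ and a further
25\% to this upper part, where the form factors are least certain. The
soft phases are
\begin{equation}
\delta_0^\pi=4.6^\circ,\qquad\delta_2^\pi=-2.3^\circ,\qquad
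\delta_0^\pi-\delta_2^\pi=(6.9\pm1.0)^\circ .
\label{result}
\end{equation}
The error refers to the input and does not include higher orders in
$1/N_c$. The boundary between soft and hard matters little: stopping the
integral at $M^2/2$ lowers it by 6\%.

Let us compare with \cite{kv}. Their model corresponds to
\[
K={\cal R}_\pi\,\frac{e^{(t-m_\pi^2)/\mu^2}}{m_\pi^2-t},\qquad
\mu^2=2m_\rho^2,
\]
plus the $u$-channel term. If $F_\pi=c/(m_V^2-q^2)$, the sum (\ref{sum})
can be taken directly. The soft and hard terms together are obtained by
replacing ${\cal I}$ with
\[
c\,\omega(-m_V^2)\,E_1\big[(m_\pi^2-t_+)/\mu^2\big],
\]
where $E_1$ is the exponential integral. Keeping $Y=\rho$ alone gives
$0.686\cdot1.05\cdot3.08=2.2$ GeV$^2$ and
$\delta_0^\pi-\delta_2^\pi=18^\circ$. With the older amplitude ratio 1.79
used in \cite{kv} we get $\delta_2^\pi=-5.1^\circ$, against their
$-4.9^\circ$. This checks our sign and normalization. The empirical
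monopole gives $0.49\cdot1.04\cdot3.16=1.6$ GeV$^2$, or $13^\circ$. In that
model the hard term is thus about $6^\circ$, so it need not be small
compared with (\ref{result}).

For $M\to\infty$ we can use $F_\pi\to8\pi\alpha_sf_\pi^2/Q^2$ \cite{bl},
and
\[
{\cal I}\to8\pi\alpha_s(M^2)f_\pi^2\,[\ln(m_\rho^2/m_\pi^2)+O(1)] .
\]
The ratio $A_0(0)/f_+$ has a finite limit \cite{leet}. The soft phase
therefore falls as $\alpha_s/M^2$, faster than the $1/M$ found in
\cite{kv}. The factor $\alpha_s$ expected from color transparency appears
here as a result of the hadronic sum.

Let us turn to $B\to\rho\rho$, where $m=m_\rho$. We take $S=M^2/2$ and count
everything with $|q^2|\ge S$ as hard.

For $X=\rho$, (\ref{a}) gives $t\le0$, so case (a) is empty. In case (b),
$t=m_R^2$ and $\sigma\le M/m_\rho$ imply
$0<\cos\varphi\le1-m_R^2/(2m_\rho^2)$. From the identity
\[
|w_0-w|^2=(\sigma-w_0\cos\varphi)^2+(w_0^2-4)\sin^2\varphi
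\]
we get $|q^2|\ge(M^2-m_\rho^2)|\sin\varphi|$. This exceeds $M^2/2$ for
$m_R>0.42$ GeV. The only lighter meson is the pion, and its exchange is
forbidden by $G$-parity. So there is no soft term.

For $X=\pi$, (\ref{b}) with $\sigma\le M/m_\rho$ gives
\[
t\le m_\pi^2+m_\rho^2-2m_\rho^2\,(M^2+m_\pi^2-{\rm Re}\,q^2)/M^2<m_\pi^2
\]
when $|q^2|<M^2/2$, which excludes case (b). In case (a) the only $G$-odd
meson with $m_R\le m_\rho-m_\pi$ is the pion. Its cut has the ends
\begin{equation}
q_\mp^2=m_\pi^2+\tfrac12M^2(1\mp\beta\beta_\pi),\qquad
q_-^2=1.5\ {\rm GeV}^2,\quad q_+^2>S .
\label{qpm}
\end{equation}
Inside the disc it runs to the right, so $\eta_\pi=+1$. Its contribution
to (\ref{main}) is
\begin{equation}
-\frac{1}{16\pi\beta M^2}\,{\rm PV}\!\int_{q_-^2}^Sdq^2\,{\cal R}_\pi .
\label{two}
\end{equation}

On this cut the exchanged pion is a real particle, which joins the
spectator pion to form the final $\rho$. The unitarity relation then
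contains one more term with the same $X$ and of the same order in $1/N_c$.
It comes from the three-particle state $\pi(p_X)\pi(k)\rho(p_2)$ and equals
\begin{equation}
\frac12\int d\Phi_2(p_1;p_X,k)\,\langle\pi|J_\mu|B\rangle
\langle\pi(k)\rho(p_2)|j^\mu|0\rangle\,{\cal T}(\pi\pi\to\rho).
\label{three}
\end{equation}
This term was not included in \cite{kv}. By crossing, its integrand is the
residue ${\cal R}_\pi$ at $q^2=(p_2+k)^2$. In the rest frame of
$\rho(p_1)$ we have $|{\bf k}|=m_\rho\beta_\pi/2$ and
$|{\bf p}_2|=\beta M^2/(2m_\rho)$. So $q^2$ runs over the interval
(\ref{qpm}), and
\[
\frac12d\Phi_2=\frac{\beta_\pi\,d\cos\theta}{32\pi}
=\frac{dq^2}{16\pi\beta M^2}.
\]
Thus the part of (\ref{three}) with $q^2<S$ cancels (\ref{two})
identically. (The terms in which $Y$ and the exchanged pion are both on
shell enter the two cuts with opposite signs, which leaves the principal
values.) The $u$-channel pole cancels in the same way. Three-particle
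states in which both merging pions come from one jet give the same phase
to $I=0$ and $I=2$. We conclude that for $X=\pi$ and $X=\rho$ the soft
phase difference is
\begin{equation}
\delta_0^\rho-\delta_2^\rho=0 .
\label{rho}
\end{equation}
No branching ratio, coupling constant or form factor was needed for this
result.

\section{Direct CP asymmetry of $B_d\to\pi^+\pi^-$ decay}

The derivation of (\ref{kappa}) applies also to the $(V-A)(V-A)$ penguin
operators, which acquire the $I=0$ phase $2\kappa$. The
scalar--pseudoscalar penguin operators acquire no soft phase from
$X=\pi,\rho$. Indeed, the pseudoscalar density and the isovector scalar
density have no matrix element between pions. The isoscalar density together
with $X=\rho$ has $I=1$, which is forbidden for two pions in the $S$-wave.

Let $\xi$ be the fraction of $P$ due to the operators of the first kind.
Then $P$ gets the phase $2\xi\kappa$. Since $3T=(2T-C)+(T+C)$, the tree
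amplitude gets the phase $\kappa(1-C/T)$. For $\alpha=90^\circ$, to first
order in $\kappa$, (\ref{amp}) gives
\begin{equation}
|C_{+-}|=\frac{2|TP|}{|T|^2+|P|^2}\,\kappa
\left|2\xi-1+\frac CT\right|\le2\kappa\approx0.08 .
\end{equation}
The bound holds for any size of the penguin, provided $0\le\xi\le1$ and
$0\le C/T\le1$. The measured value is $-0.311\pm0.030$. Soft rescattering
of a spectator $\pi$ or $\rho$ can therefore supply at most about a quarter
of it.

\section{Conclusions}

The dominance of light states in the emitted jet need not be assumed. Under
(i)--(iii) the sum over this jet is given by (\ref{main}), and its soft
part contains no off-shell quantity.

Of the chains considered in \cite{kv}, only pion exchange in $B\to\pi\pi$
with a spectator $\rho$ leaves a soft term. It gives $(6.9\pm1.0)^\circ$,
where the truncated sum attributed about $30^\circ$ to soft rescattering.
In $B\to\rho\rho$ the soft terms of a spectator $\pi$ and a spectator
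$\rho$ vanish exactly. The ordering of the two phases proposed in
\cite{kv} is thus confirmed for these terms. It follows from the
direction of the decay $\rho\to\pi\pi$ and does not depend on the ratio of
branching ratios.

This does not explain the $45^\circ$ of (\ref{data}). We have not
calculated the hard term, weak annihilation, or the charm loop contained
in $T$ and $C$. Nor have we evaluated the other spectator jets, such as
$\rho(1450)$ in $B\to\pi\pi$, to which (\ref{main}) applies, or $a_1$ and
the $\rho\pi$ continuum in $B\to\rho\rho$. The rest of the observed phase
must come from these contributions or from higher orders in $1/N_c$.

\end{document}
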